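\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FER}{\mathrm{FER}}
\newcommand{\WBIT}{\mathrm{WBIT}}
\newcommand{\DMF}{\mathrm{DMF}}
\newcommand{\E}{\mathbb{E}}

\title{List Update with Time Windows and Delays\\ without Potential Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit list update with time windows in the model where each request needs its own access. Ai, Li and Stein proved that their algorithm First-Element Removal is $(3-2/k)$-competitive on inputs of overlap at most $k\ge2$. We prove this theorem by a short count that uses no potential function and modifies neither the input nor the optimal schedule. Between two consecutive times at which the optimum pays for a pair of elements, the algorithm reverses the pair at most three times, and a third reversal requires two overlapping windows. The same division of time also yields their other upper bounds in full: the randomized ratio $13/4-9/[2(k+1)]$ and the ratio $5$ for delays.
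\end{abstract}

\section{Introduction}\label{sec:intro}

In the list update problem, an online algorithm keeps elements in a list, pays the position of each requested element, and rearranges the list to make later requests cheaper. Sleator and Tarjan~\cite{ST} showed that move-to-front is $2$-competitive. Their proof uses as a potential the number of inversions between the online list and the list of an optimal offline schedule $\OPT$.

When requests may wait, either until a deadline or at a delay cost, the two schedules no longer serve them in the same order. Azar, Lewkowicz and Vainstein~\cite{ALV} studied such models when one access can serve a batch of requests. Ai, Li and Stein~\cite{ALS} recently introduced the versions without batching. Their main deterministic result is that First-Element Removal ($\FER$), a variant of move-to-front, is $(3-2/k)$-competitive if no time lies in more than $k\ge2$ windows.

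Their proof starts with two reductions. One removes the free moves of $\OPT$. The other deletes requests until the windows of each element are disjoint, and checks that $\FER$ treats the remaining requests as before. The inversion potential is then extended by a deposit and two history-dependent accounts for each request that only $\OPT$ has served. Two more lemmas show that these accounts collect enough credit, and an amortized inequality is verified for three kinds of events. In this paper we replace all of these steps by a count of the reversals of one pair of elements.

\subsection{Our results}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Setting} & \textbf{Algorithm} & \textbf{Ratio} & \textbf{New proof}\\
\hline
Time windows, deterministic & $\FER$ & $3-\frac2k$ & Section~\ref{sec:det}\\
\hline
Time windows, randomized & $\WBIT$ & $\frac{13}4-\frac9{2(k+1)}$ & Section~\ref{sec:rand}\\
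\hline
Delays & $\DMF$ & $5$ & Section~\ref{sec:delay}\\
\hline
\end{tabular}
\caption{The upper bounds of~\cite{ALS} reproved here. None has an additive term. As in~\cite{ALS}, the randomized bound excludes self-overlap unless $k=2$.}
\label{tab:results}
\end{table}

The algorithms and ratios in Table~\ref{tab:results} are due to Ai, Li and Stein; our contribution is the proofs. We do not revisit their lower bounds.

\medskip\noindent\textbf{The main theorem.}
We prove the bound $3-2/k$ for every $k\ge2$ and every $k$-overlap input (Theorem~\ref{thm:fer}). The whole argument is Section~\ref{sec:notation} together with Section~\ref{sec:fer-proof}. It relies on no earlier result. Simultaneous deadlines and overlapping requests to one element need no separate treatment.

\medskip\noindent\textbf{Randomization and delays.}
Sections~\ref{sec:rand} and~\ref{sec:delay} apply the same method to the other two algorithms of~\cite{ALS}. The main theorem does not depend on these sections.

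\medskip\noindent\textbf{Technical contributions.}
For each pair of elements, we cut time whenever $\OPT$ pays for that pair. Between two cuts, $\OPT$ leaves one of the two elements behind the other and never accesses it. Hence all requests to that element that expire in the interval are already known when it begins, and $\FER$ moves the element past its partner at most once. Reversals alternate in direction, so there are at most three. We never need to follow how the two lists differ while a request waits.

\subsection{Related work}

\paragraph{Pairwise analyses.}
Splitting the cost among pairs of elements, known as list factoring, goes back to Bentley and McGeoch~\cite{BM}; see also~\cite{Irani,BE,AGS}. It is commonly combined with a partition of each pair's request sequence into phases, as in the analysis of COMB by Albers, von Stengel and Werchner~\cite{ASW}. We borrow both ideas. Our phases are intervals of time defined by $\OPT$, because the two schedules do not share an order of service. The two-element probabilities for BIT~\cite{RWS} in Section~\ref{sec:rand} are also classical~\cite{ASW}, and we rederive them.

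\paragraph{List update with waiting.}
Besides~\cite{ALS}, the closest work is that of Lu, Ren and Liu~\cite{LRL}, in whose model one access serves all pending requests to an element. The first version of their preprint obtains ratio $3$ for deadlines and ratio $5$ for per-element maximum delay. It uses a lighter potential than~\cite{ALS}, namely inversions plus twice the offline positions of certain marked elements, checked over four kinds of events. These bounds do not depend on the overlap and so do not give $3-2/k$. A later version, of which we have seen only an excerpt, tracks the reversals of a pair through the execution of a timer-based algorithm. Thus pairwise accounting has been used with postponed service before. We know of no proof of the bound $3-2/k$ other than the one in~\cite{ALS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{List update with time windows}

An input $\sigma$ consists of an initial list, common to all schedules, and $m$ requests $\sigma_i=(e_i,r_i,d_i)$. Request $\sigma_i$ becomes known at its release time $r_i$ and needs its own access to element $e_i$ during its \emph{window} $[r_i,d_i]$. It is \emph{pending} from its release until its service. An access at position $x$ costs $x$, and the accessed element may then be moved forward at once for free. Any other swap of adjacent elements costs $1$. Actions are instantaneous. Those at a common time are performed one after another, after all releases at that time. Times may be integral, as in~\cite{ALS}, or real. We write $A(\sigma)$ for the total cost of a schedule or algorithm $A$.

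The input is \emph{$k$-overlap} if no time lies in more than $k$ windows. It has \emph{no self-overlap} if distinct requests to one element always have disjoint windows.

\subsection{List update with delays}

Here time is continuous and there are no deadlines. Serving $\sigma_i$ at time $t\ge r_i$ costs an additional $f_i(t)$, where $f_i$ is nondecreasing and unbounded and $f_i(r_i)=0$. A \emph{delay-aware} algorithm is given $f_i$ at time $r_i$. A \emph{delay-unaware} algorithm sees only the values up to the present.

\subsection{Notation: payments and phases}\label{sec:notation}

A schedule makes a \emph{payment} for a pair of elements whenever it accesses one of them while the other is ahead of it, and whenever it exchanges them by a paid swap. An access at position $x$ makes $x-1$ payments. So if the online algorithm makes $X$ payments in total and $\OPT$ makes $Y$, their access and swap costs are
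\[
 m+X\qquad\text{and}\qquad m+Y.
\]

Fix a pair, and let $s_1\le\dots\le s_y$ be the times of $\OPT$'s payments for it. They divide time into the \emph{initial phase} $(-\infty,s_1)$ and the \emph{paid phases} $[s_j,s_{j+1})$ for $1\le j\le y$, where $s_{y+1}=\infty$. We discard empty phases. All pairs together have at most $Y$ paid phases. We denote a phase by $[s,s')$, with $s=-\infty$ for an initial phase. Payments in a phase always mean payments for its pair.

$\OPT$ can reverse the pair only by a paid swap or by a free move after accessing the rear element, and both involve a payment. It therefore keeps the pair in one order throughout $(s,s')$. \emph{In each phase, we call the front element of this order $a$ and the rear element $b$.} In an initial phase, this is their order in the initial list. An access to $b$ in $(s,s')$ would be a payment, so $\OPT$ makes none. Hence
\begin{equation}\label{eq:key}
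 \text{every request to $b$ that $\OPT$ serves before time $s'$ is released by time $s$.}
\end{equation}
With time windows, \eqref{eq:key} applies to every request to $b$ whose deadline lies in the phase. In particular, an initial phase contains no such deadline.

\section{The Deterministic Algorithm for Time Windows}\label{sec:det}

$\FER$ (Algorithm~\ref{alg:fer}) applies move-to-front at deadlines, but it serves all pending requests to the head of its list before that element can be displaced. Simultaneous deadlines are handled in any fixed order.

\begin{algorithm}[ht]
\caption{First-Element Removal ($\FER$), from~\cite{ALS}}\label{alg:fer}
\begin{algorithmic}[1]
\Statex \textbf{When} a pending request $\sigma_i$ reaches its deadline:
\State serve all pending requests to the head of the list, other than $\sigma_i$
\State serve $\sigma_i$ and move $e_i$ to the front
\end{algorithmic}
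\end{algorithm}

\begin{theorem}[{\cite[Theorem 3.2]{ALS}}]\label{thm:fer}
If $k\ge2$ and $\sigma$ is $k$-overlap, then
\[
 \FER(\sigma)\le\Bigl(3-\frac2k\Bigr)\OPT(\sigma).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:fer}}\label{sec:fer-proof}

A \emph{conflict} is an ordered pair of requests $(\sigma_i,\sigma_j)$ with $e_i\ne e_j$ and $d_i\in[r_j,d_j]$. Assign it to the phase of $\{e_i,e_j\}$ that contains $d_i$. Each deadline lies in at most $k-1$ windows besides its own, so there are at most $(k-1)m$ conflicts.

\begin{lemma}\label{lem:three}
$\FER$ makes no payment in an initial phase and at most three payments in a paid phase. If it makes three, then the phase has a conflict.
\end{lemma}

\begin{proof}
$\FER$ pays for a pair exactly when it reverses the pair, so its payments alternate between accesses to $a$ and accesses to $b$. An access at the head makes no payment, so each payment occurs at the deadline of the request being served.

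In an initial phase, the first payment would be an access to $b$. By~\eqref{eq:key}, no request to $b$ has its deadline there.

In a paid phase $[s,s')$, all requests to $b$ with deadlines in the phase are released by time $s$, again by~\eqref{eq:key}. Once one of them brings $b$ to the head, $\FER$ serves the remaining ones before $b$ leaves the head. So at most one payment is an access to $b$, and by alternation there are at most three payments.

If there are three, they access $a,b,a$ in this order. Let the first two serve $\sigma_i$ and $\sigma_j$. Then $r_j\le s\le d_i\le d_j<s'$, so $(\sigma_i,\sigma_j)$ is a conflict of this phase.
\end{proof}

Summing the lemma over all phases of all pairs gives
\begin{equation}\label{eq:two}
 X\le3Y\qquad\text{and}\qquad X\le2Y+(k-1)m.
\end{equation}
Average these inequalities with weights $1-\frac2k$ and $\frac2k$, and add $m$:
\[
 \FER(\sigma)=m+X\le m+\Bigl(3-\frac2k\Bigr)Y+\Bigl(2-\frac2k\Bigr)m
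 =\Bigl(3-\frac2k\Bigr)(m+Y).
\]
Since $\OPT(\sigma)=m+Y$, the theorem follows.\qed

\begin{remark}[Origin of the constant]
The inequalities~\eqref{eq:two} say that $\FER(\sigma)$ is at most both $3\,\OPT(\sigma)-2m$ and $2\,\OPT(\sigma)+(k-2)m$. These bounds meet when $\OPT(\sigma)=km$, where the ratio is $3-2/k$. They correspond to the two ends of the parameter range in~\cite[Remark 3.7]{ALS}.
\end{remark}

\section{The Randomized Algorithm for Time Windows}\label{sec:rand}

$\WBIT$ (Algorithm~\ref{alg:wbit}) runs BIT~\cite{RWS} on the requests in deadline order. The input and the order of simultaneous deadlines are fixed independently of the random bits.

\begin{algorithm}[ht]
\caption{BIT at deadlines ($\WBIT$), from~\cite{ALS}}\label{alg:wbit}
\begin{algorithmic}[1]
\Statex Give each element an independent, uniformly random bit.
\Statex \textbf{When} a request $\sigma_i$ reaches its deadline:
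\State serve $\sigma_i$, and move $e_i$ to the front if its bit is $0$
\State flip the bit of $e_i$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[{\cite[Theorem 4.1]{ALS}}]\label{thm:wbit}
Let $k\ge2$ and let $\sigma$ be $k$-overlap. If $\sigma$ has no self-overlap, or if $k=2$, then
\[
 \E[\WBIT(\sigma)]\le\Bigl(\frac{13}4-\frac9{2(k+1)}\Bigr)\OPT(\sigma).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:wbit} without self-overlap}

Fix a pair and write $\WBIT$'s accesses to it as a word, preceded by two dummy accesses to the element that is initially ahead. Consider a prefix that includes the dummies. Let $u$ be its last letter and $v$ the other element. The following table describes the next access.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|cc|cc|}
\hline
 & \multicolumn{2}{c|}{Expected payment} & \multicolumn{2}{c|}{Charge}\\
Prefix ends in & next is $u$ & next is $v$ & next is $u$ & next is $v$\\
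\hline
$uu$  & $0$   & $1$   & $0$   & $5/4$\\
$vvu$ & $1/2$ & $1/2$ & $1/4$ & $1/4$\\
$uvu$ & $1/4$ & $3/4$ & $1/4$ & $3/4$\\
\hline
\end{tabular}
\end{center}
To check the payments, note that exactly one of two successive real accesses to an element moves it to the front. After $uu$, therefore, $u$ is ahead. After $vvu$, it is behind exactly when its last access did not move it. After $uvu$, it is behind exactly when its last access did not move it (so the previous one did, or was a dummy) and the access to $v$ moved $v$. These two events are independent, each of probability $1/2$.

The \emph{charges} differ from the expected payments only in that each access in the second row passes $1/4$ to the access before it. We add this $1/4$ even if no further access follows. So the total charge over all pairs is at least $\E[X]$.

\begin{lemma}\label{lem:bit}
An initial phase is charged $0$. A paid phase with $c$ conflicts is charged at most $\frac74+\frac34\min\{c,2\}$.
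\end{lemma}

\begin{proof}
By~\eqref{eq:key}, an initial phase contains only accesses to $a$, which follow the dummies $aa$ and are charged $0$. In a paid phase $[s,s')$, the window of each request to $b$ that expires in the phase contains $s$. As there is no self-overlap, there is at most one such request, and the phase reads $a^j$ or $a^iba^j$ with $i,j\ge0$. In the second case the first $i$ deadlines lie in the window of the request to $b$, so $i\le c$.

Two consecutive charges sum to at most $\frac32$, because the neighbors of a charge $\frac54$ are at most $\frac14$ and all other charges are at most $\frac34$. In a run of equal letters, the second is charged at most $\frac14$ and later ones $0$. Hence $a^j$ is charged at most $\frac32$, the word $ba^j$ at most $\frac32+\frac14=\frac74$, and $a^iba^j$ at most $\frac32+\frac74=\frac{13}4$. It remains to bound $aba^j$ by $\frac52$. If its first charge is at most $\frac34$, the total is at most $\frac34+\frac74=\frac52$. Otherwise its charges form a prefix of $\frac54,\frac14,\frac34,\frac14,0,0,\dots$, which also sums to $\frac52$.
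\end{proof}

Summing over all phases gives
\[
 \E[X]\le\tfrac{13}4Y\qquad\text{and}\qquad \E[X]\le\tfrac74Y+\tfrac34(k-1)m.
\]
Let $C=\frac{13}4-\frac9{2(k+1)}$. Averaging with weights $1-\frac3{k+1}$ and $\frac3{k+1}$ yields $\E[X]\le CY+(C-1)m$, that is, $m+\E[X]\le C(m+Y)$.\qed

\subsection{Allowing self-overlap when $k=2$}

As in~\cite{ALS}, we construct a $2$-overlap input $\sigma'$ without self-overlap on which $\WBIT$ makes the same accesses and for which $\OPT(\sigma')\le\OPT(\sigma)$. We read it off from $\OPT$'s order of service.

Number the requests in $\WBIT$'s order, and let $\sigma_q$ be the first request that $\OPT$ serves. Then $r_q\le d_1$. For $i<q$, the time $d_i$ lies in the windows of $\sigma_i$ and $\sigma_q$, so every $\sigma_l$ with $l>i$ and $l\ne q$ is released after $d_i$. Thus $\OPT$ begins with $\sigma_q,\sigma_1,\dots,\sigma_{q-1}$. Repeating this argument on the remaining requests splits the two access sequences into corresponding blocks. Each block reads $we$ for $\WBIT$ and $ew$ for $\OPT$, where $e$ is an element and $w$ is a possibly empty word. If $w=w'ew''$, split the block further into $w'e$ and $w''e$, which $\OPT$ reads as $ew'$ and $ew''$. We may therefore assume that $e$ does not occur in $w$.

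In $\sigma'$, the $i$th request asks for $e_i$ with window $[i,i]$, except that the last request of a block with indices $p,\dots,q$ has window $[p,q]$. This input is $2$-overlap, has no self-overlap, and leaves $\WBIT$'s accesses unchanged. $\OPT$'s sequence of actions also serves $\sigma'$: in each block, access $e$ at time $p$ and then the letters of $w$ at times $p,\dots,q-1$, keeping all moves and swaps in their original order. This completes the proof of Theorem~\ref{thm:wbit}.\qed

\section{The Delay Model}\label{sec:delay}

Call an element at position $x$, with set of pending requests $R$, \emph{due} at time $t$ if $\sum_{\sigma_i\in R}f_i(u)\ge\frac23x$ for all $u>t$. For continuous delay functions, this means that the current delay has reached $\frac23x$, which a delay-unaware algorithm can observe. Algorithm~\ref{alg:dmf} thus describes both versions of Delayed Move-to-Front in~\cite{ALS}. It serves every request, since delays are unbounded.

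\begin{algorithm}[ht]
\caption{Delayed Move-to-Front ($\DMF$), from~\cite{ALS}}\label{alg:dmf}
\begin{algorithmic}[1]
\Statex \textbf{Whenever} an element $e$ is due in the current list (ties in any fixed order):
\State serve one pending request to $e$ and move $e$ to the front
\State serve the other pending requests to $e$, at cost $1$ each
\end{algorithmic}
\end{algorithm}

\begin{theorem}[{\cite[Theorem 5.2]{ALS}}]\label{thm:dmf}
We have $\DMF(\sigma)\le5\,\OPT(\sigma)$ for continuous delay functions in the delay-unaware model, and for left-continuous delay functions in the delay-aware model.
\end{theorem}

The distinction between two kinds of services in the proof is taken from~\cite{ALS}. It also appears in~\cite{LRL}, where a counterpart of the inequality $X\le3Y+2Z$ below is proved with a potential.

\begin{proof}
Call one execution of the two lines a \emph{service}. If it serves the set $R$ at time $t$ from position $x$, then
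\begin{equation}\label{eq:threshold}
 \sum_{\sigma_i\in R}f_i(t)\le\frac23x\le\sum_{\sigma_i\in R}f_i(u)\qquad\text{for all }u>t.
\end{equation}
The second inequality holds because the element is due. Suppose the first fails. Requests released at $t$ contribute zero, so by left-continuity the element's pending delay exceeded $\frac23x$ shortly before $t$. Its position then was at most $x$, since it moves only backward between its services. It would thus have been served before $t$, a contradiction.

By the first inequality, $\DMF$'s delay is at most $\frac23$ of its access cost, so $\DMF(\sigma)\le\frac53(m+X)$. Call a service \emph{covered} if $\OPT$ serves all of $R$ strictly after $t$. Such a service makes $x-1$ payments, and by~\eqref{eq:threshold} $\OPT$ incurs delay at least $\frac23x$ on $R$. The sets $R$ are disjoint. So if covered services make $Z$ payments in total and $\OPT$'s total delay is $D$, then $Z\le\frac32D$.

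Now fix a phase $[s,s')$ in which covered services make $z$ payments. By~\eqref{eq:key}, any uncovered service of $b$ in the phase includes a request released by time $s$. The first service of $b$ in the phase leaves no such request pending. Hence a paid phase has at most one uncovered service of $b$, and an initial phase has none. Payments alternate between $a$ and $b$, beginning with $b$ in an initial phase. There are therefore at most $2(z+1)+1$ payments in a paid phase and at most $2z$ in an initial phase. Summing gives $X\le3Y+2Z\le3Y+3D$, and so
\[
 \DMF(\sigma)\le\tfrac53(m+3Y+3D)\le5(m+Y+D)=5\,\OPT(\sigma).\qedhere
\]
\end{proof}

\end{document}
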